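\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25truemm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\K{\mathbb{K}}
\newcommand\M{\mathbb{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cT{\mathcal{T}}
\newcommand\cK{\mathcal{K}}
\newcommand\cL{\mathcal{L}}
\newcommand\fP{\mathfrak{P}}
\newcommand\ee{\mathbf{e}}
\newcommand\id{\mathrm{id}}
\newcommand\Ad{\operatorname{Ad}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Out{\operatorname{Out}}
\newcommand\End{\operatorname{End}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Sq{\operatorname{Sq}}
\newcommand\ob{\operatorname{ob}}
\newcommand\tob{\widetilde{\operatorname{ob}}}

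\title{The range of the obstruction class for $G$-kernels\\ of UHF algebras and Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove three conjectures of Izumi on the realization of the third cohomology obstruction of $G$-kernels.
For every countable group $G$, every class of order $r$ in $H^3(G,\T)$ occurs in the UHF algebra $\M_{r^\infty}$, and every class in $H^3(G,\R)$ occurs as the refined obstruction in $\cO_\infty$.
We also show that Izumi's condition on the obstruction in $\cO_{n+1}$ is sufficient when $H_3(G)$ is finitely generated without $n$-torsion, and that it is not sufficient for finite abelian groups of rank two.
\end{abstract}

\section{Introduction}

Izumi \cite{I} refined the obstruction class $\ob(\alpha)\in H^3(G,\T)$ of a $G$-kernel $\alpha\colon G\to\Out A$ to a class $\tob(\alpha)\in H^3(G,K_0^\#(A))$, where $K_0^\#(A)$ is an extension of $\T$ by $K_0(A)$.
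Jones \cite{J} had realized every class in $H^3(G,\T)$ in the hyperfinite II$_1$ factor, but for C*-algebras K-theory imposes restrictions, first found by Evington and Gir\'on Pacheco \cite{EG}.
The realization problem asks which classes do occur.
For a countable group $G$ and a set of primes $\fP$, Izumi made the following conjectures \cite[Conjectures 2.9, 2.10, 3.7]{I}.
\begin{itemize}
\item[(I)] Every class of finite order $r$ in $H^3(G,\T)$ is $\ob(\alpha)$ for a $G$-kernel of $\M_{r^\infty}$.
\item[(II)] Every class in $H^3(G,\Z[1/\fP]/\Z)$ is the tracial obstruction $\ob_\tau(\alpha)$ of a $G$-kernel of $\M_{\fP^\infty}$.
\item[(III)] Every class in $H^3(G,K_0^\#(A))$ is $\tob(\alpha)$ for a $G$-kernel of $A=\M_{\fP^\infty}\otimes\cO_\infty$, where $\fP$ may be empty.
\end{itemize}
The last two are posed under an unspecified finiteness condition on $G$, and $FP_3$ is suggested for (II).
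Izumi verified (I) for finite abelian groups and (II) for $\Z^d$, and he classified the $\Z^d$-kernels of the algebras in (III).
The obstructions have since been given a homotopy theoretic description \cite{GIP,PT}, and anomalous actions of finite groups with the Rokhlin property have been classified \cite{GS}.
To our knowledge, however, the three conjectures have remained open.

Our first purpose is to prove them.
We obtain (I), and (III) for $\cO_\infty$, for all countable groups (Theorems \ref{uhf} and \ref{oinf}).
We obtain (II) and the rest of (III) whenever $H_3(G)$ is finitely generated, which is weaker than $FP_3$ (Corollaries \ref{conj2} and \ref{conj3}).

Our second purpose concerns $\cO_{n+1}$ for finite $n$.
Izumi showed that $\ob(\alpha)\in nH^3(G,\T)$ in this case, and Kitamura \cite{Ki} proved that all these classes occur when $G$ is cyclic.
We prove that they all occur when $H_3(G)$ is finitely generated without $n$-torsion (Theorem \ref{notorsion}).
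In the presence of $n$-torsion there is a new obstruction.
If a prime $p$ divides $n$ exactly once, we determine the range of $\ob$ for $G=\Z_{p^2}^2$, and it is not even a subgroup (Theorem \ref{ranktwo}).
We do not determine the range in $\cO_{n+1}$ for arbitrary $G$.

Our localization for $\cO_{n+1}$ comes from the work of Izumi and Sogabe \cite{IS} on $[X,\Aut\cO_{n+1}]$.
They treat $\cO_{n+1}$ as a Moore space, whose cell is attached by the Toeplitz extension.
By following automorphisms through this extension, they find a Bockstein term in the action on mod $n$ K-theory, and they discard the primes not dividing $n$ by tensoring with a UHF algebra.
We follow anomalous actions through extensions, and build $\cO_\infty$ cell by cell.
The Moore space and the localization give our examples in $\cO_{n+1}$, and a counterpart of their Bockstein term enters the new obstruction.
The proof of (I) supplies the UHF factor needed for the localization.

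Throughout, $G$ is a countable discrete group with unit $1$, and cochains are not assumed to be normalized.
We write $\Z_n=\Z/n\Z$, $H_3(G)=H_3(G,\Z)$ and $\ee(s)=e^{2\pi is}$.
The multiplier algebra of $B$ is $\mathcal{M}(B)$, and $\K$ is the algebra of compact operators.
For a Hilbert module $E$, the adjointable and compact operators are $\cL(E)$ and $\cK(E)$.
We refer to \cite{Bl} for K-theory, and we use the Kirchberg--Phillips theorem \cite{Ph} to identify unital UCT Kirchberg algebras with the same $(K_0,[1]_0,K_1)$.

\section{Obstruction classes}

In this section, we recall the invariants from \cite[Sections 2, 3]{I} and prepare two constructions.

For $\omega\in Z^3(G,\T)$, an \emph{$\omega$-action} on a C*-algebra $B$ consists of automorphisms $\alpha_g$ and unitaries $u(g,h)\in\mathcal{M}(B)$ with
\begin{equation}\label{action}
\alpha_g\alpha_h=\Ad u(g,h)\circ\alpha_{gh},\qquad
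\alpha_g(u(h,k))u(g,hk)=\omega(g,h,k)u(g,h)u(gh,k).
\end{equation}
A homomorphism $\iota\colon B\to B'$ is \emph{equivariant} if $\iota\alpha_g=\alpha'_g\iota$ and $\iota(u(g,h)b)=u'(g,h)\iota(b)$.
If $q\in B$ is a projection, and $v_g^*v_g=\alpha_g(q)$ and $v_gv_g^*=q$, then $\Ad v_g\circ\alpha_g$ and $v_g\alpha_g(v_h)u(g,h)v_{gh}^*$ form an $\omega$-action on $qBq$.

When $\omega=1$ we speak of a cocycle action.
Then $B^s=B\otimes\K(\ell^2G)$ carries the genuine action $\Ad W_g\circ(\alpha_g\otimes\id)$ of Packer and Raeburn \cite{PR}, where
\begin{equation}\label{stab}
W_g=\sum_k u(g,k)^*\otimes e_{gk,k},\qquad W_g\alpha_g(W_h)u(g,h)=W_{gh}.
\end{equation}
This construction is functorial for equivariant homomorphisms.

Let $A$ be unital and simple.
A homomorphism $\alpha\colon G\to\Out A$ lifts to an $\omega$-action, and $\ob(\alpha)=[\omega]$.
It is a \emph{$G$-kernel} if it is injective.
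Assume that $U(A)$ is connected and $\pi_1(U(A))=K_0(A)$, as holds for UHF algebras and for unital Kirchberg algebras with $K_1=0$.
The group $K_0^\#(A)$ consists of the homotopy classes of paths in $U(A)$ from $1$ to a scalar.
Choose paths $\tilde u(g,h)$ from $1$ to $u(g,h)$.
The paths
\begin{equation}\label{boundary}
\partial\tilde u(g,h,k)=\alpha_g(\tilde u(h,k))\,\tilde u(g,hk)\,\tilde u(gh,k)^*\,\tilde u(g,h)^*
\end{equation}
define $\tob(\alpha)\in H^3(G,K_0^\#(A))$.
Changing the paths $\tilde u(g,h)$ by loops changes (\ref{boundary}) by the coboundary of their $K_0$-classes.
For a cocycle action, (\ref{boundary}) is a loop and defines $\kappa^3(\alpha,u)\in H^3(G,K_0(A))$, whose image is $\tob(\alpha)$.

The paths $s\mapsto\ee(as)$, $a\in\R$, give identifications
$$K_0^\#(\cO_\infty)=\R,\qquad K_0^\#(\cO_{n+1})=\R/n\Z,$$
under which $\ob(\alpha)=\ee_*\tob(\alpha)$.
The invariant of a tensor product is the sum of the images of the invariants of the factors.
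We need not worry about injectivity in our constructions.
Indeed, tensoring with the Bernoulli shift on $\bigotimes_{G\times\mathbb{N}}\M_p$ or $\bigotimes_{G\times\mathbb{N}}\cO_\infty$ preserves the invariants, and makes every $g\neq1$ move a central sequence.

Our first construction is an $\omega$-action on a commutative algebra.
Let $Z$ be a closed subgroup of $\R/\Z$.
Let $C^j$ be the compact group of all maps $G^{j+1}\to Z$, with the simplicial coboundary $\delta$ and the action of $G$ by left translation.
Inserting $1$ as the first variable is a continuous contracting homotopy.
Hence $L=\ker(\delta\colon C^2\to C^3)$ equals $\delta C^1$ and is a direct factor of $C^2$.
For $w\in Z^3(G,Z)$, define the invariant cocycle $\bar w\in C^3$ by $\bar w(a,ag,agh,aghk)=w(g,h,k)$, and put
$$X_w=\{x\in C^2;\ \delta x=\bar w\}.$$
This is the coset of $L$ containing $\bar w(1,\cdot,\cdot,\cdot)$.

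\begin{lem}\label{model}
The formulas $\alpha_g(f)(x)=f(g^{-1}x)$ and $u(g,h)(x)=\ee(x(1,g,gh))$ define an $\ee(w)$-action on $C(X_w)$.
\end{lem}

\begin{proof}
We have $\alpha_g(u(h,k))(x)=\ee(x(g,gh,ghk))$.
So the second identity in (\ref{action}) is the equation $\delta x(1,g,gh,ghk)=w(g,h,k)$.
The first is clear.
\end{proof}

The second construction makes an algebra simple.
It is due to Kumjian \cite{Ku} in the absence of an action, to Meyer \cite{M} for group actions, and to Kitamura \cite{Ki} for actions of tensor categories.
We give a proof because we need an equivariant inclusion.

\begin{lem}\label{toeplitz}
Let $B\neq0$ be separable and nuclear, with an $\omega$-action.
There is a simple separable nuclear algebra $\cT\supset B$ with an $\omega$-action such that the inclusion is equivariant and is a KK-equivalence.
\end{lem}

\begin{proof}
Let $\pi$ be a faithful non-degenerate representation of $B$ of infinite multiplicity on a separable Hilbert space $H$.
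Regard $H\otimes B$ as a correspondence with left action $\pi\otimes1$.
For $k\in G$, let $E_k$ be a copy of it, with elements $[k,\zeta]$ and structure
$$\alpha_k(a)[k,\zeta]\alpha_k(b)=[k,a\zeta b],\qquad
\langle[k,\zeta],[k,\zeta']\rangle=\alpha_k(\langle\zeta,\zeta'\rangle).$$
Put $E=\bigoplus_kE_k$ and $\gamma_g[k,\zeta]=u(g,k)[gk,\zeta]u(g,k)^*$.
Then $(\alpha_g,\gamma_g)$ is an automorphism of the correspondence $E$.
Moreover $\gamma_g\gamma_h(\zeta)=u(g,h)\gamma_{gh}(\zeta)u(g,h)^*$, since the scalars $\omega$ on the two sides cancel.
Thus the Toeplitz algebra $\cT$ of $E$ carries an $\omega$-action with the same unitaries $u(g,h)$.
It is nuclear by \cite[Theorem 7.2]{Ka}, and $B\subset\cT$ is a KK-equivalence by \cite[Theorem 4.4]{Pi}.

To prove simplicity, write $E=(H_0\otimes\ell^2)\otimes B$, where the left action comes from a faithful representation $\pi_0$ on $H_0$.
Let $P\colon\cT\to B$ be the vacuum expectation of the Fock representation.
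A non-zero ideal $I$ contains a positive element $a$ with $P(a)\neq0$, because the Fock representation is faithful and is generated by the vacuum.
For $\xi\in H_0$ and $b\in B$, let $y_i\in\cT$ be the creation operator of $(\xi\otimes\delta_i)\otimes b$.
Checking on monomials, we get
$$y_i^*ay_i\longrightarrow\langle\xi,\pi_0(P(a))\xi\rangle\,b^*b .$$
Hence $B\subset I$, and so $I=\cT$.
\end{proof}

\section{Izumi's conjectures}

\subsection{UHF algebras}

Jones' construction \cite{J} uses a twisted crossed product by an abelian group.
We use a crossed product for which the action is by translations of a compact group, so that the result is a union of matrix algebras.

\begin{thm}\label{uhf}
Let $G$ be a countable group, let $r\geq2$, and let $c\in H^3(G,\T)$ satisfy $rc=0$.
Then $c=\ob(\alpha)$ for a $G$-kernel $\alpha$ of $\M_{r^\infty}$.
\end{thm}

\begin{proof}
Taking tensor products, we may assume that $r$ is a power of a prime $p$.
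We may also assume that $G$ is infinite, by pulling $c$ back to $G\times\Z$ and restricting at the end.
Put $Z=\frac1r\Z/\Z$.
Since $rc=0$, we have $c=[\ee(w)]$ with $w\in Z^3(G,Z)$.

Let $Y\subset C^1$ be the subgroup of finitely supported maps.
It is dense, so $\delta Y$ is dense in $L$.
If $y\in Y$ and $\delta y=0$, then $y(a,b)=y(a,d)-y(b,d)$ for all $d\in G$, and hence $y=0$.
Let $Y$ act on $X_w$ by translation, and set
$$A=C(X_w)\rtimes Y,\qquad (\lambda_yf\lambda_y^*)(x)=f(x-\delta y).$$
We extend the automorphisms of Lemma \ref{model} to $A$ by
$$\alpha_g(\lambda_y)=\ee\big((gy)(1,g)\big)\lambda_{gy}.$$
We have $\Ad u(g,h)(\lambda_y)=\ee(\delta y(1,g,gh))\lambda_y$.
With $y'=ghy$, we obtain
\begin{align*}
\alpha_g\alpha_h(\lambda_y)&=\ee\big(y'(g,gh)+y'(1,g)\big)\lambda_{y'}\\
&=\ee\big(\delta y'(1,g,gh)+y'(1,gh)\big)\lambda_{y'}=\Ad u(g,h)\circ\alpha_{gh}(\lambda_y).
\end{align*}
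Thus $(\alpha,u)$ is an $\ee(w)$-action on $A$.

It remains to identify $A$.
Identifying $X_w$ with $L$, we see that $A$ is generated by representations of $\hat L$ and $Y$ whose commutator is the non-degenerate pairing $(\chi,y)\mapsto\chi(\delta y)$.
Both groups are countable free modules over the local ring $\Z_r$.
For $\hat L$ this holds because it is a direct summand of the free module dual to $C^2$.

If $M\subset\hat L$ is a finite free submodule, then $Y\to\hat M$ is onto by non-degeneracy.
A splitting gives a submodule $N\subset Y$ paired perfectly with $M$.
We have $\hat L=M\oplus N^\perp$ and $Y=N\oplus M^\perp$, and the complements are again free and non-degenerately paired.
Repeating this step and exchanging the roles of the two groups each time, we exhaust $\hat L$ and $Y$ by increasing sequences of perfectly paired finite subgroups $M_i$ and $N_i$.
The pair $M_i,N_i$ generates a unital copy of $C(N_i)\rtimes N_i\cong\M_{|N_i|}$.
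Therefore $A\cong\M_{p^\infty}$.
\end{proof}

For a $G$-kernel of $\M_{\fP^\infty}$, the class $\ob_\tau(\alpha)\in H^3(G,\Z[1/\fP]/\Z)$ is a preimage of $\ob(\alpha)$; see \cite[Definition 2.7]{I}.

\begin{cor}\label{conj2}
Let $\fP\neq\emptyset$.
Every class of finite order in $H^3(G,\Z[1/\fP]/\Z)$ is $\ob_\tau(\alpha)$ for a $G$-kernel of $\M_{\fP^\infty}$.
In particular, \textup{(II)} holds if $H_3(G)$ is finitely generated.
\end{cor}

\begin{proof}
Since the coefficient groups are divisible, the map to $H^3(G,\T)$ is the inclusion
$$\Hom(H_3(G),\Z[1/\fP]/\Z)\subset\Hom(H_3(G),\T).$$
So it suffices to realize the image of the class as $\ob(\alpha)$.
Its order has all its prime factors in $\fP$, and Theorem \ref{uhf} applies after tensoring with $\M_{\fP^\infty}$.
If $H_3(G)$ is finitely generated, every class has finite order.
\end{proof}

\subsection{The Cuntz algebra $\cO_\infty$}

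Fix $w\in Z^3(G,\R)$, put $T=[0,1]$, and let $\omega(g,h,k)\in C(T)$ be the function $t\mapsto\ee(tw(g,h,k))$.
An $\omega$-action on a $C(T)$-algebra $B$ is defined by (\ref{action}) with $C(T)$-linear automorphisms.
It induces an $\ee(tw)$-action on the fibre $B_t$, and in particular a cocycle action on $B_0$.

We will kill the unwanted K-theory of $C(X_{tw})$ by attaching free cells over $T$, as in the construction of the Dirac morphism by Meyer and Nest \cite{MN}.
An equivariant K-homology class of the fibre at $0$ will ensure that the unit survives.
We call a pair $(B,\varepsilon)$ \emph{admissible} if the following hold:
\begin{itemize}
\item $B$ is a separable nuclear $C(T)$-algebra with an $\omega$-action;
\item for $t=0,1$, the fibre $B_t$ satisfies the UCT and $K_*(B)\to K_*(B_t)$ is bijective;
\item $\varepsilon\in KK^G(B_0^s,\C)$.
\end{itemize}
We denote by $J(B,\varepsilon)$ the kernel of the map $K_*(B)\cong K_*(B_0^s)\to K_*(\C)$ given by $\varepsilon$.

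\begin{lem}\label{cell}
For every admissible $(B,\varepsilon)$, there are an admissible $(B',\varepsilon')$ and a $C(T)$-linear equivariant embedding $\iota\colon B\to B'$ such that $\iota^*\varepsilon'=\varepsilon$ and $\iota_*J(B,\varepsilon)=0$.
\end{lem}

\begin{proof}
Choose a countable direct sum $F$ of copies of $\C$ and $C_0(\R)$, and an extension of $F$ by $B\otimes\K$ whose boundary map has image $J(B,\varepsilon)$.
This is possible because $KK^1(F,B)=\Hom(K_*(F),K_{*+1}(B))$.
Lift its Busby invariant to a completely positive contraction, and extend this $C(T)$-linearly to
$$\sigma\colon C(T,F)\to\mathcal{M}(B\otimes\K)=\cL(H_B),\qquad H_B=\ell^2\otimes B.$$

Let $E=B\oplus(\ell^2(G)\otimes H_B)$.
Define $S_g\colon E\to E$ to be $\alpha_g$ on the first summand, and put
$$S_g(\delta_k\otimes\xi)=\delta_{gk}\otimes u(g,k)^*\alpha_g(\xi).$$
Then $S_g(\xi b)=S_g(\xi)\alpha_g(b)$, and (\ref{action}) gives
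$$S_gS_h(\xi)=U(g,h)S_{gh}(\xi)u(g,h)^*.$$
Here $U(g,h)\in\cL(E)$ acts on $B$ by $u(g,h)$, and on $\ell^2(G)\otimes H_B$ by the function $v(g,h)\in C_b(G\times T)$ whose value at $ghk$ is $\overline{\omega(g,h,k)}$.
Computing $S_gS_hS_k$ in two ways shows that $(\Ad S_g,U)$ is an $\omega$-action on $\cK(E)$.
By the cocycle identity, translation and $v$ form an $\omega$-action on $D=C_0(G\times T,F)$.

For $f\in D$, define
$$\Phi(f)=0\oplus\bigoplus_{k\in G}\alpha_k\big(\sigma(f(k,\cdot))\big)\in\cL(E).$$
The map $\Phi$ is a $C(T)$-linear completely positive contraction, and it is multiplicative modulo $\cK(E)$.
Since $u(g,k)^*\alpha_g\alpha_k(\cdot)u(g,k)=\alpha_{gk}$, it intertwines translation and $\Ad S_g$.
We also have $U(g,h)\Phi(f)=\Phi(v(g,h)f)=\Phi(f)U(g,h)$.
Thus
$$B'=\{(a,f)\in\cL(E)\oplus D;\ a-\Phi(f)\in\cK(E)\}$$
carries an $\omega$-action, and there is an equivariant extension
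\begin{equation}\label{ext}
0\to\cK(E)\to B'\to D\to0.
\end{equation}
Let $\iota$ be the inclusion of $B$ as a full corner of $\cK(E)$.
On the summand of $D$ at $k=1$, the boundary map of (\ref{ext}) has image $J(B,\varepsilon)$, since $\alpha_1$ is inner.
Hence $\iota_*J(B,\varepsilon)=0$.
The sequence (\ref{ext}) remains exact on fibres.
By the five lemma and the permanence properties of nuclearity and of the UCT, $B'$ satisfies the first two conditions of admissibility.

At $t=0$ we have $v=1$.
Stabilizing the fibre of (\ref{ext}) at $0$, we get an extension of $G$-algebras with the equivariant completely positive section induced by $f\mapsto(\Phi(f),f)$.
Its ideal is equivariantly Morita equivalent to $B_0^s$, and its quotient is the induced algebra $C_0(G,F\otimes\K)$.
So we have an exact sequence
$$KK^G((B'_0)^s,\C)\xrightarrow{\iota^*}KK^G(B_0^s,\C)\to KK^G_1(C_0(G,F\otimes\K),\C).$$
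Forgetting the action and restricting to the summand at $1$ identifies the last group with
$$KK_1(F,\C)=\Hom(K_1(F),\Z);$$
see \cite[Section 3.2]{MN}.
The image of $\varepsilon$ there is, up to sign, the boundary map followed by $\varepsilon_*$.
This is zero by the choice of $F$, and so $\varepsilon'$ exists.
\end{proof}

\begin{thm}\label{oinf}
For every countable group $G$, every class in $H^3(G,\R)$ is $\tob(\alpha)$ for a $G$-kernel $\alpha$ of $\cO_\infty$.
\end{thm}

\begin{proof}
Let the class be $[w]$.
Take $Z=\R/\Z$ in Lemma \ref{model}, and put
$$X=\{(t,x);\ t\in T,\ x\in X_{tw}\}\cong T\times L.$$
Then $C(X)$ carries an $\omega$-action.
The point $0\in X_0$ is fixed, and all the functions $u(g,h)$ equal $1$ there.
Evaluation at this point gives a class $\varepsilon$ with $\varepsilon_*[1]_0=1$, and $(C(X),\varepsilon)$ is admissible.

Apply Lemma \ref{cell} repeatedly.
Let $B$ be the inductive limit, with its $\omega$-action, and let $q\in B$ be the image of $1\in C(X)$.
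At every stage the K-theory is $\Z[q]_0\oplus J$, and $J$ dies at the next stage.
Hence $K_0(B)=\Z[q]_0\cong\Z$ and $K_1(B)=0$.
The same holds for $B_0$ and $B_1$, which are nuclear and satisfy the UCT.
The projection $q$ is invariant and commutes with all $u(g,h)$.

For $t=0,1$, let $\cT_t\supset B_t$ be given by Lemma \ref{toeplitz}.
Then $A_t=q\cT_tq\otimes\cO_\infty$ is isomorphic to $\cO_\infty$.
It carries an $\ee(tw)$-action $\alpha^{(t)}$ with unitaries $qu(g,h)\otimes1$.

We compare the two invariants.
As $K_1(B)=0$, there are unitary paths $\tilde u(g,h)$ in $1+B\otimes\K$ from $1$ to $qu(g,h)+1-q$.
The path $\partial\tilde u(g,h,k)$ ends at $\omega(g,h,k)q+1-q$.
Multiplying it by
$$s\mapsto\ee(-st\,w(g,h,k))q+1-q,$$
where $t$ is the coordinate of $T$, gives a loop.
Let $m(g,h,k)\in K_0(B)=\Z$ be its class.

Map these paths to $1+\cT_t\otimes\cO_\infty\otimes\K$.
There we may replace the paths $\tilde u(g,h)$ by paths in $U(A_t)+1-q$, which changes $m$ by a coboundary.
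With this choice, (\ref{boundary}) represents $m+tw$ in $K_0^\#(A_t)=\R$.
Therefore
$$\tob(\alpha^{(1)})-\tob(\alpha^{(0)})=[w].$$
Conjugating $\alpha^{(0)}$ by a conjugate-linear automorphism of $\cO_\infty$ changes the sign of its invariant.
The tensor product of the result with $\alpha^{(1)}$ has invariant $[w]$.
\end{proof}

\begin{cor}\label{conj3}
If $H_3(G)$ is finitely generated, then \textup{(III)} holds for every $\fP$.
\end{cor}

\begin{proof}
By \cite[Corollary 3.11]{I}, (III) for $\M_{\fP^\infty}\otimes\cO_\infty$ follows from (II) for $\M_{\fP^\infty}$ and (III) for $\cO_\infty$.
\end{proof}

\section{$G$-kernels of $\cO_{n+1}$}

\subsection{Construction of $G$-kernels}

As in \cite[Section 4]{IS}, let $\M_{(n)}$ be the UHF algebra of infinite type associated with the primes not dividing $n$.
Then $\cO_{n+1}\otimes\M_{(n)}\cong\cO_{n+1}$.

\begin{thm}\label{notorsion}
Suppose that $H_3(G)$ is finitely generated and that the order of its torsion subgroup is prime to $n$.
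Then every class in $H^3(G,\R/n\Z)$ is $\tob(\alpha)$ for a $G$-kernel of $\cO_{n+1}$.
\end{thm}

\begin{proof}
Let $r$ be the order of the torsion subgroup.
Every $\eta\in\Hom(H_3(G),\R/n\Z)$ is a sum $\eta_1+\eta_2$, where $\eta_1$ lifts to $\R$ and $r\eta_2=0$.
By Theorem \ref{oinf}, a lift of $\eta_1$ is $\tob(\gamma)$ for a $G$-kernel $\gamma$ of $\cO_\infty$.
By Theorem \ref{uhf}, there is a $G$-kernel $\alpha$ of $\M_{(n)}$ with $\ob(\alpha)=\ee_*\eta_2$.

Let $\xi$ be the invariant of $\alpha\otimes\id$ on $\M_{(n)}\otimes\cO_{n+1}$.
Then $\xi-\eta_2$ takes values in $\Z/n\Z$.
Choose $m>0$ with $m\equiv0\pmod n$ and $m\equiv1\pmod r$.
The $G$-kernel $\gamma\otimes\alpha^{\otimes m}\otimes\id$ of
$$\cO_\infty\otimes\M_{(n)}^{\otimes m}\otimes\cO_{n+1}\cong\cO_{n+1}$$
has invariant $\eta_1+m\xi=\eta_1+m\eta_2=\eta$.
\end{proof}

The Moore space gives further examples, among them the classes for cyclic groups realized in \cite{Ki}.

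\begin{prop}\label{moore}
For all $x\in H^1(G,\T)$ and $y\in H^2(G,\Z)$, the class $n(x\cup y)$ is $\ob(\alpha)$ for a $G$-kernel of $\cO_{n+1}$.
\end{prop}

\begin{proof}
Let $M_n$ be the closed unit disc with $z$ and $\ee(1/n)z$ identified for $|z|=1$.
Put $B=C_0(M_n\setminus\{0\})$, so that $K_0(B)=\Z_n$ and $K_1(B)=0$.
The function $v(z)=(z/|z|)^n$ is a unitary multiplier of $B$.
Let $\alpha_g(f)(z)=f(x(g)z)$ and $u(g,h)=v^{y(g,h)}$, where $y$ now denotes a cocycle.
Since $\alpha_g(v)=x(g)^nv$, this is an $\omega$-action with
$$\omega(g,h,k)=x(g)^{ny(h,k)}.$$
It is trivial on K-theory.
Apply Lemma \ref{toeplitz}, tensor with $\cO_\infty$, and cut down by a non-zero projection whose class generates $K_0$.
The corner is $\cO_{n+1}$.
\end{proof}

\subsection{Examples of classes that are not realized}

Let $p$ be a prime, let $V=\Z_p^2$, and let $(\alpha,u)$ be a cocycle action of $V$ on $A=\cO_{p+1}$.
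Tensoring with the trivial action, we may assume that $A$ contains a unital copy of $\cO_\infty$ that is fixed by $\alpha$ and commutes with $u$.
The algebra $B=A^s$ is unital, and the genuine action on it is trivial on $K_0(B)=\Z_p$.

For a finite complex $X$ with a map to $BV$, let $h^*(X)$ be the K-theory of the sections of the associated bundle with fibre $B$.
These groups are finite.
For complexes with finite skeleta we take the inverse limit over the skeleta, which preserves exactness.
The Atiyah--Hirzebruch spectral sequence has $H^*(X,\Z_p)$ in its even rows and $0$ in its odd rows, and it converges.
Its first differential is $d_3$.

Let $\beta$ be the Bockstein map.
For $p=2$, let $Q=\Sq^3+\Sq^2\Sq^1$, which is a derivation with $Q(a)=a^4$ for $a$ of degree one.
For odd $p$, put $Q=0$.

\begin{lem}\label{d3}
There are $\kappa\in H^3(V,\Z_p)$ and $\theta\in H^2(V,\Z_p)$ such that
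$$d_3(a)=Q(a)\pm\kappa a\pm\theta\beta(a)$$
for every $X$, with signs depending only on the degree of $a$.
\end{lem}

\begin{proof}
We argue as in \cite{AS}.
The differential is natural for pairs over $BV$ and commutes with suspension up to sign.
It is therefore given by a class in
$$H^{s+3}(BV\times K(\Z_p,s),\,BV\times\{*\};\Z_p)$$
for large $s$.
Hence it is a combination of Steenrod operations of degree at most $3$, with coefficients in $H^*(V,\Z_p)$.
For odd $p$, the only such operations are $1$ and $\beta$.

Let $p=2$.
The coefficients of degrees $0$ and $1$ are detected on circles in $BV$.
The bundle is trivial over a circle, because $U(B)$ and $\Aut A$ are path connected; for the latter see \cite[Theorem 7.4]{D}.
For the trivial bundle, $h^*$ is mod $2$ K-theory \cite[Section 2]{IS}, for which $d_3=Q$ by \cite{AT}.
\end{proof}

The term $\theta\beta(a)$ is the counterpart of the Bockstein term in the formula
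$$K_1(\alpha)(a)=a-[u_\alpha]_1\cdot\beta(a)$$
of \cite[Theorem 3.1]{IS}.
Since $d_3(1)=\pm\kappa$, the equation $d_3d_3(1)=0$ reads
\begin{equation}\label{square}
Q(\kappa)\pm\kappa^2\pm\theta\beta(\kappa)=0.
\end{equation}

\begin{lem}\label{kappa}
Let $C\subset V$ have order $p$.
If $\kappa|_C=0$, then $\kappa^3(\alpha,u)|_C=0$.
\end{lem}

\begin{proof}
Let $C$ act on $S^3\subset\C^2$ by scalars.
We use the diagonal actions on $C(S^3,A)$ and $C(S^3,B)$, and we put $q=1_A\otimes e_{1,1}\in B$.
By assumption, $H^0$ survives in the spectral sequence for $S^3/C$.
So there is a class in $K_0(C(S^3,B)^C)$ whose restriction to a fibre is $[q]_0$.

We use Cuntz's theorem \cite[Theorem 1.4]{C}: in a properly infinite unital algebra, $K_0$ is the set of equivalence classes of full properly infinite projections.
It represents our class by such a projection $P\in C(S^3,B)^C$.
As $K_0(C(S^3,B))=K_0(B)$, it also gives $v\in C(S^3,B)$ with $v^*v=q$ and $vv^*=P$.
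By (\ref{stab}), the unitaries $z_g=v^*W_g\alpha_g(v)\in C(S^3,A)$ satisfy
$$z_g\alpha_g(z_h)u(g,h)=z_{gh}.$$

Restrict them to an invariant circle $S\subset S^3$.
Since $S$ contracts in $S^3$, there are paths $z_g^s$ from $1$ to $z_g$ in $U(C(S,A))$.
Put
$$\alpha^s_g=\Ad z_g^s\circ\alpha_g,\qquad u^s(g,h)=z_g^s\alpha_g(z_h^s)u(g,h)(z_{gh}^s)^*.$$
These are cocycle actions with $u^0=u$ and $u^1=1$.
For $t\in[0,1]$, consider the loop
$$s\mapsto\alpha_g^{ts}(u^s(h,k))\,u^s(g,hk)\,u^s(gh,k)^*\,u^s(g,h)^*.$$
It is constant for $t=1$.
For $t=0$ it is the loop (\ref{boundary}), reversed, for the paths $u^{1-s}$.
So this choice of paths gives the zero cocycle.

Paths that are constant on $S$ give a cohomologous cocycle with values in $\pi_1(U(C(S,A)))$.
Evaluation at a point maps this group $C$-invariantly to $K_0(A)$, since $S$ is connected, and it sends that cocycle to one representing $\kappa^3(\alpha,u)|_C$.
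\end{proof}

\begin{prop}\label{vanish}
For every cocycle action of $V=\Z_p^2$ on $\cO_{p+1}$, the class $\kappa^3(\alpha,u)$ vanishes on at least one subgroup of order $p$.
\end{prop}

\begin{proof}
Suppose not.
By Lemma \ref{kappa}, we have $\kappa|_C\neq0$ for all $p+1$ subgroups $C$ of order $p$.

First let $p=2$, and write $H^*(V,\Z_2)=\Z_2[a,b]$.
The cubic form $\kappa$ has no non-trivial zero in $V$.
After exchanging $a$ and $b$ if necessary, $\kappa=a^3+a^2b+b^3$.
Then (\ref{square}) becomes
$$a^2b^2(a+b)^2=\theta\,(a^2+ab+b^2)^2,$$
which contradicts unique factorization.

Now let $p$ be odd.
Write $H^*(V,\Z_p)=\Lambda(a_1,a_2)\otimes\Z_p[x_1,x_2]$, where $x_i=\beta(a_i)$.
Then $\kappa=a_1\ell_1+a_2\ell_2$ with linear forms $\ell_i$ in $x_1,x_2$.
Our assumption says that the quadratic form $\beta(\kappa)=x_1\ell_1+x_2\ell_2$ has no non-trivial zero in $V$.
In particular $\ell_1$ and $\ell_2$ are linearly independent, and $\beta(\kappa)$ is not a zero divisor.
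Since $\kappa^2=0$, equation (\ref{square}) forces $\theta=0$.

Thus $d_3$ is multiplication by $\pm\kappa$.
For $BV$ this is the Koszul complex of the regular sequence $\ell_1,\ell_2$, whose cohomology is spanned by $a_1a_2$.
For $BC$ its cohomology is $H^1(C,\Z_p)$.
When $h^*(X)$ is finite, put
$$\chi(X)=\log_p|h^0(X)|-\log_p|h^1(X)|.$$
We have shown that
\begin{equation}\label{euler}
\chi(BV)=1,\qquad\chi(BC)=-1,\qquad\chi(pt)=1.
\end{equation}

Let $\rho=\C^p$ be the irreducible projective representation of $V$ given by the clock and shift matrices, and let $\mathbb{P}$ be its projective space.
We compute $\chi(X)$ for $X=EV\times_V\mathbb{P}$ in two ways.

The group $V$ has no fixed point in $\mathbb{P}$.
Each $C$ has exactly $p$ fixed points, and they form one orbit $V/C$.
The other cells of a finite $V$-CW structure on $\mathbb{P}$ are free.
The number $N$ of their orbits, counted with sign, satisfies $p=(p+1)p+p^2N$, and so $N=-1$.
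By (\ref{euler}) and the exact sequences of pairs, $h^*(X)$ is finite and
$$\chi(X)=\sum_C\chi(BC)-\chi(pt)=-p-2.$$

On the other hand, let $\mathcal{H}$ be the dual of the tautological line bundle on $\mathbb{P}$.
Scalars act trivially on $(\rho\otimes\mathcal{H})^{\otimes j}$, so its sections form a $V$-equivariant $\End(\rho^{\otimes j})$-$C(\mathbb{P})$ bimodule.
Let $h_j^*$ be the theory defined by the $V$-algebra $B\otimes\End(\rho^{\otimes j})$.
The bimodules give a natural map
$$\bigoplus_{j=0}^{p-1}h_j^*(BV)\to h^*(X).$$
Over a point of $BV$ it is an isomorphism, because the classes $[\mathcal{H}^{\otimes j}]$, $0\leq j<p$, form a basis of $K^0(\mathbb{P})$.
Induction over the cells of $BV$ shows that it is an isomorphism.

The restriction of $\rho$ to $C$ lifts to a representation, so $h_j^*$ and $h^*$ agree over $BC$.
The class $\kappa$ belonging to $h_j^*$ is therefore non-zero on every $C$, and the above computation of $\chi(BV)$ applies to $h_j^*$.
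Hence $\chi(X)=p$, a contradiction.
\end{proof}

For $G=\Z_m^2$, the K\"unneth formula identifies $H^3(G,\T)\cong H^4(G,\Z)$ with the binary quadratic forms over $\Z_m$, and $H^2(G,\Z)$ with the linear forms.

\begin{thm}\label{ranktwo}
Let $p$ be a prime dividing $n$ exactly once, and let $G=\Z_{p^2}^2$.
A class in $H^3(G,\T)$ is $\ob(\alpha)$ for a $G$-kernel of $\cO_{n+1}$ if and only if it equals $p\,xy$ for some $x,y\in H^2(G,\Z)$.
In particular, exactly $p(p-1)^2/2$ of the $p^3$ classes in $nH^3(G,\T)$ are not realized, and the realized classes do not form a subgroup.
\end{thm}

\begin{proof}
Since $n/p$ is invertible modulo $p^2$, Proposition \ref{moore} realizes every class $p\,xy$.

Conversely, let $\alpha$ be a $G$-kernel of $\cO_{n+1}$.
We have $\cO_{n+1}\otimes\M_{(p)}\cong\cO_{p+1}$, and tensoring with the trivial action does not change $\ob(\alpha)$.
So we may assume that $n=p$.
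Identifying $\R/p\Z$ with $\T$, we regard $\eta=\tob(\alpha)$ as a quadratic form over $\Z_{p^2}$.
Then $\ob(\alpha)=p\eta$.

Restriction to the subgroup $V=pG\cong\Z_p^2$ is reduction modulo $p$.
Thus $\ob(\alpha)|_V=0$, and $\alpha|_V$ lifts to a cocycle action whose class $\kappa^3$ maps to $\eta|_V$.
By Proposition \ref{vanish}, the form $\eta\bmod p$ has a non-trivial zero.
It is therefore a product of two linear forms, and $p\eta=p\,xy$.

Finally, there are $p(p-1)^2/2$ irreducible binary quadratic forms over $\Z_p$, and the products of linear forms span all quadratic forms.
\end{proof}

\end{document}
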